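\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{question}{\textbf{Question}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{\textbf{Remark}}

\def\N {\mathbb{N}}
\def\Z {\mathbb{Z}}
\def\Q {\mathbb{Q}}
\def\R {\mathbb{R}}
\def\C {\mathbb{C}}
\def\HH {\mathbb{H}}
\def\OO {\mathbb{O}}
\def\QQ {\overline{\Q}}
\def\cS {\mathcal{S}}
\def\ph {\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title[ENTIRE FUNCTIONS WITH TWO SINGULAR VALUES]{ON THE ARITHMETIC OF ENTIRE FUNCTIONS WITH TWO SINGULAR VALUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1950, D. G. Northcott proved that a rational map of degree at least two over a number field has only finitely many preperiodic points in that field. In 2023, V. Huguin proved that the multipliers of a non-exceptional rational map never all lie in a number field. Buff, Gorbovickis and Huguin showed that both theorems fail for general entire functions, by a construction which gives no control of the singular values. In this paper, we show that they fail even for functions of finite type. In particular, there is a postsingularly finite transcendental entire function of order $1/2$, with two singular values and rational Taylor coefficients, whose preperiodic points and multipliers all lie in $\Q(i)$.
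\end{abstract}

\maketitle

\section{Introduction}

A \textit{singular value} of an entire function $f$ is a point in the closure of the set of its critical values and finite asymptotic values. The function is of \textit{finite type} if it has finitely many singular values, and it is \textit{postsingularly finite} if, in addition, each of them has a finite orbit. Polynomials, $\lambda e^z$ and $\sin z$ are of finite type. A point with a finite orbit is called \textit{preperiodic}, and the \textit{multiplier} of a cycle is the product of the values of $f'$ along it.

The preperiodic points and the multipliers of a rational map of degree at least two obey strong arithmetic restrictions. In 1950, Northcott \cite{Nor} proved that such a map, if defined over a number field $K$, has only finitely many preperiodic points in $K$. In 2023, Ji and Xie \cite{JX} confirmed a conjecture of Milnor: if all the multipliers are integers of a given imaginary quadratic field, then the map is \textit{exceptional}, that is, a power, Chebyshev or Latt\`es map. Huguin \cite{Hug} reached the same conclusion whenever the multipliers lie in a number field. Ji, Xie and Zhang \cite{JXZ} then showed that, for a non-exceptional map, the logarithms of the moduli of the nonzero multipliers span a $\Q$-vector space of infinite dimension.

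For transcendental entire functions, Buff, Gauthier, Huguin and Raissy \cite{BGHR} proved that the multipliers cannot all be integers of an imaginary quadratic field. In other respects these functions are very flexible. Answering a question of Mahler \cite[p. 53]{Mah}, Marques and Moreira \cite{MM1} constructed transcendental entire functions with rational coefficients for which $f(\QQ)\cup f^{-1}(\QQ)\subseteq\QQ$; see \cite{MM2} for other countable dense sets and \cite{KMMT} for periodic points. Buff, Gorbovickis and Huguin \cite{BGH} proved that, if $X$ is countable and dense and $\Lambda$ is dense in $\C$, then some transcendental entire function satisfies $f^{-1}(X)=X$, has its periodic points in $X$ and has its multipliers in $\Lambda$. So the theorems of Northcott and Huguin do not hold for general entire functions.

In holomorphic dynamics, however, the natural counterparts of rational maps are the functions of finite type. They have finite-dimensional parameter spaces, finitely many non-repelling cycles and no wandering domains (see \cite{EL,Six}). The simplest of them are also arithmetically rigid. Indeed, each fixed point of $\lambda e^z$ equals its multiplier, and any two of them satisfy $e^{z_1-z_2}=z_1/z_2$, so at most one is algebraic, by Lindemann's theorem. The constructions above say nothing about singular values. Thus they leave open the following question, which we have not seen stated explicitly.

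\begin{question}\label{q1}
Do the theorems of Northcott and Huguin extend to entire functions of finite type, or at least to postsingularly finite ones?
\end{question}

In this paper, we give a negative answer. Let us say that a subset of $\C$ is \textit{symmetrically dense} if it is dense in $\C$, is invariant under complex conjugation and contains a dense subset of $\R$.

\begin{theorem}\label{t1}
Let $X$ and $\Lambda$ be symmetrically dense sets, where $X$ is countable and contains $0$ and $1$. Then there are uncountably many pairwise non-conjugate transcendental entire functions $f$ of order $1/2$, with rational Taylor coefficients at the origin, such that
\begin{itemize}
\item[(a)] the singular values of $f$ are $0$ and $1$, and both are fixed critical points;
\item[(b)] $f(X)=X$ and $f^{-1}(X)=X$;
\item[(c)] every preperiodic point of $f$ lies in $X$, and the multiplier of every cycle other than $\{0\}$ and $\{1\}$ lies in $\Lambda$.
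\end{itemize}
\end{theorem}

The case $X=\Lambda=\Q(i)$ settles Question \ref{q1}. The case $X=\QQ$ shows that Mahler's question has solutions which, like Belyi maps, are ramified only over $0$, $1$ and $\infty$. Our second result needs no symmetry, so it applies to every number field $K\not\subseteq\R$.

\begin{theorem}\label{t2}
Let $X$ and $\Lambda$ be any dense subsets of $\C$. Then there is a transcendental entire function of order $1/2$ whose preperiodic points all lie in $X$, whose multipliers all lie in $\Lambda$, and which has exactly two singular values, both in the basin of one attracting fixed point.
\end{theorem}

The main obstacle is the following. In \cite{MM1,MM2,KMMT,BGH} one meets countably many conditions in turn, each time adding a small polynomial which preserves the finitely many values and derivatives already chosen. We use this inductive scheme too, but we cannot add polynomials, since that would scatter the critical values. In fact, a function with singular values $0$ and $1$ has no deformations keeping these values, other than affine changes of the variable. So only discrete choices are available. We work with the comb functions of MacLane and Vinberg (see \cite{EY}, and \cite{BFR} for examples with two critical values), and our only move is to insert or delete a distant tooth of the comb. The new ingredient is Lemma \ref{l2}: infinitely many such moves realize \textit{exactly} any small prescribed change of the variable on a finite set. It is proved by a greedy expansion. Related expansions give interior points of self-affine sets \cite{HS} and of sets of subsums of series \cite{Kov,KT}.

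\begin{remark}
A transcendental function of finite type has order at least $1/2$ (see \cite{Six}), so the order in both theorems is the least possible. Taking $\Lambda=\Z[i,1/2]$ in Theorem \ref{t1}, we see that the theorem of \cite{BGHR} fails once a single prime is inverted, even for postsingularly finite functions. The same happens to the theorem of \cite{JXZ}: take for $\Lambda$ the multiplicative group generated by $-1$, $2$, $3$ and $(3+4i)/5$.
\end{remark}

\section{The proofs}

We denote by $\HH$ the upper half-plane, by $\N$ the set of positive integers and by $\OO$ the set of odd positive integers. The notation $A\asymp B$ means that $A/B$ lies between two positive absolute constants. For a polynomial $P$, we write $\|P\|$ for the largest modulus of its coefficients. If $V$ is a polynomial and $g,h$ are holomorphic near its zeros, then $g\equiv h\pmod V$ means that $(g-h)/V$ is holomorphic there. This relation is preserved when a holomorphic function is applied to both sides.

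\subsection{A family of comb functions}

Let $\cS$ be the family of all sets $S$ with $\OO\subseteq S\subseteq\N$. Two such sets \textit{agree up to} $N$ if they have the same elements in $[1,N]$. For $S\in\cS$, put
\[
\Omega_S=\HH\setminus\bigcup_{n\in S}\ell_n,\qquad \ell_n=\{t+in: t\ge0\}.
\]
We call the components of $\Omega_S\cap\{\re w>0\}$ \textit{channels}. They are half-strips of width $1$ or $2$.

The boundary of $\Omega_S$ in the sphere is locally connected, so conformal maps from $\HH$ onto $\Omega_S$ extend continuously to the boundary. We choose such a map $\Theta_S$ as follows. It takes $(-\infty,0)$ onto the real axis, and $\Theta_S(1)=i$. As $x$ runs through $(0,\infty)$, the point $\Theta_S(x)$ then runs along the lower and the upper side of each slit $\ell_n$, in increasing order of $n\in S$. Let $c_n=c_n(S)$ be the preimage of the tip $in$, so that $c_1=1$. Note that $\Theta_S(z)\to\infty$ as $z\to\infty$. Define
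\[
f_S=\exp(-2\pi\Theta_S).
\]
This function is continuous and real on $\R$, so it extends by reflection to a real entire function. Its zeros correspond to the ends of the channels, and the multiplicity of a zero is twice the width of its channel. In particular $f_S$ is transcendental and has a double zero at $0$. It is also surjective. Apart from the zeros, the only critical points are the $c_n$, where $f_S=1$. Thus all critical points are real, the critical values are $0$ and $1$, and both $0$ and $1$ are fixed critical points.

There is no finite asymptotic value. Indeed, suppose that $f_S\to a$ along a path tending to infinity. By symmetry, we may assume that the path lies in the closed upper half-plane. If $a\ne0$, then $\Theta_S=-(\log f_S)/2\pi$ has a finite limit along the path, which is impossible. If $a=0$, then the path eventually stays in the closure of the preimage of one channel, which is a bounded set. Hence the singular values of $f_S$ are exactly $0$ and $1$.

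The two extreme cases are classical:
\begin{align*}
f_\OO(z)&=\sin^4\frac{\pi s}{2}, & \Theta_\OO(z)&=is+\frac2\pi\log\frac{2}{1-e^{i\pi s}}, & s&=\sqrt z,\\
f_\N(z)&=\cos^2\frac{\pi s}{2}, & \Theta_\N(z)&=\frac{is}2+\frac1\pi\log\frac{2}{1+e^{i\pi s}}, & s&=\sqrt{1+3z},
\end{align*}
where $s$ lies in the first quadrant. Put $u_S=\im\Theta_S^{-1}$, which is positive and harmonic in $\Omega_S$. If $\Theta_\OO(z)=-1+in$, then $|\sin(\pi s/2)|=e^{\pi/2}$, so $\im s\asymp1$, and also $|\re s-n|<1$. The case of $\Theta_\N$ is the same, with $|\re s-2n|<1$. Therefore
\begin{equation}\label{e1}
u_\OO(-1+in)\asymp n\quad\text{and}\quad u_\N(-1+in)\asymp n\qquad(n\ge2).
\end{equation}

Now let $T\subseteq S$ be elements of $\cS$. The map $\ph_{T,S}=\Theta_T^{-1}\circ\Theta_S:\HH\to\HH$ is univalent, and $f_S=f_T\circ\ph_{T,S}$. Suppose that $S$ and $T$ agree up to an odd number $N$, as they always do for $N=1$. Then $\ph_{T,S}$ extends by reflection across $(-\infty,c_N(S)]$, fixes $0$ and $1$, and maps the negative axis onto itself. Its Herglotz representation is therefore
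\begin{equation}\label{e2}
\ph_{T,S}(z)=\alpha z+\int\Bigl(\frac1{t-z}-\frac1t\Bigr)d\mu(t)=z+z(z-1)\int\frac{d\nu(t)}{t-z}.
\end{equation}
Here $\mu$ is a positive measure supported in $(c_N(S),\infty)$, the measure $d\nu=d\mu/(t(t-1))$ has total mass $|\nu|\le1$, and $\alpha=\alpha_{T,S}=1-|\nu|$.

Since $\alpha_{T,S}$ is the limit of $\ph_{T,S}(x)/x$ as $x\to-\infty$, we have $\alpha_{\OO,\N}=\alpha_{\OO,T}\,\alpha_{T,S}\,\alpha_{S,\N}$. Comparing $f_\OO$ and $f_\N$ on the negative axis gives $\alpha_{\OO,\N}=3/4$. So $3/4\le\alpha_{T,S}\le1$ in all cases. By \eqref{e2}, $\im\ph_{T,S}(z)\ge\alpha\im z$, and hence $\frac34u_\N\le u_S\le\frac43u_\OO$ in $\Omega_\N$. Now \eqref{e1} yields
\begin{equation}\label{e3}
u_S(-1+in)\asymp n\qquad(n\ge2,\ S\in\cS).
\end{equation}

Let us also find the order of $f_S$. For almost every real $t$, the number $2\im\Theta_S(t)$ counts the zeros of $f_S$ in $(-\infty,t)$, with multiplicity. So the Herglotz representation of $\Theta_S$ reads $f_S(z)=Cz^2e^{-bz}\prod_j(1-z/t_j)$, with $C>0$, $b\ge0$ and $t_j>0$. It follows that $\max_{|z|=r}|f_S(z)|=f_S(-r)$. By \eqref{e2} we have $-r\le\ph_{T,S}(-r)<0$, whence
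\begin{equation}\label{e4}
f_\N(-r)\le\max_{|z|=r}|f_S(z)|\le f_\OO(-r)=\sinh^4(\pi\sqrt r/2).
\end{equation}
Thus every $f_S$ has order $1/2$.

The first lemma measures the effect of deleting one slit.

\begin{lemma}\label{l1}
We have $c_n(S)\asymp n^2$ for all odd $n$ and all $S\in\cS$. Moreover, there is an absolute constant $C_0\ge1$ such that, if $n\ge4$ is an even element of $S$ and $T=S\setminus\{n\}$, then the measure $\nu$ in \eqref{e2} satisfies
\[
\operatorname{supp}\nu\subseteq[n^2/C_0,\ C_0n^2]\quad\text{and}\quad\frac1{C_0n^2}\le|\nu|\le\frac{C_0}{n^2}.
\]
\end{lemma}

\begin{proof}
Let $n$ be odd and let $w=-1+i(n+1)$. The points $c_n$ and $c_{n+2}$ cut $\R$ into three intervals, and the image of each one contains a side of $\ell_n$ or of $\ell_{n+2}$. The harmonic measure at $w$ of such a side in $\Omega_S$ is at least its harmonic measure in the subdomain $\Omega_\N+i(n-1)$, which is positive and independent of $n$. So each of the three intervals is seen from $\Theta_S^{-1}(w)$ under an angle bounded below by an absolute constant. This implies $c_{n+2}-c_n\asymp\im\Theta_S^{-1}(w)$. By \eqref{e3} we get $c_{n+2}-c_n\asymp n$, and summation gives $c_n\asymp n^2$.

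Now let $n\ge4$ be an even element of $S$, and let $\ph=\ph_{T,S}$. Let $I\subseteq[c_{n-1},c_{n+1}]$ be the closed interval which $\Theta_S$ sends to the two sides of $\ell_n$. Then $|I|=O(n)$, and $t\asymp t-1\asymp n^2$ on $I$. The map $\ph$ is real on $\R\setminus I$, so $\mu$ is supported in $I$ and $\ph$ extends univalently to $\C\setminus I$. It remains to prove that $\mu(I)\asymp n^2$. Write
\[
\ph(z)=\alpha z+\beta+\int_I\frac{d\mu(t)}{t-z},\qquad\beta\in\R.
\]
The area theorem, applied outside the disc with diameter $I$, gives $\mu(I)\le\alpha|I|^2/4=O(n^2)$.

For the lower bound, note that $\ph$ omits in $\HH$ the value $a=\Theta_T^{-1}(in)$. Put $y=\im a=u_T(in)$. The rectangle $\{|\re w|<2,\ |\im w-n|<1\}$ lies in $\Omega_T$, so $y\asymp n$ by Harnack's inequality and \eqref{e3}. On the disc $|\alpha z+\beta-a|\le y/2$ we have $\im z\ge y/2$, so the integral above has modulus at most $2\mu(I)/y$. If $\mu(I)<y^2/4$, then $\ph$ would take the value $a$ in this disc, by Rouch\'e's theorem. Hence $\mu(I)\ge y^2/4$.
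\end{proof}

For arbitrary $S,T\in\cS$, we put $\ph_{T,S}=\ph_{S\cap T,T}^{-1}\circ\ph_{S\cap T,S}$. Fix a disc centered at the origin. By \eqref{e2} and Lemma \ref{l1}, if $S$ and $T$ agree up to a large $N$, then $\ph_{T,S}$ is holomorphic in this disc and differs there from the identity by $O(N^{-2})$, uniformly in $S$ and $T$. It is a real map fixing $0$ and $1$, and it coincides with $\Theta_T^{-1}\circ\Theta_S$ on the negative axis. Consequently
\begin{equation}\label{e5}
f_S=f_T\circ\ph_{T,S}\quad\text{and}\quad\ph_{T',S}=\ph_{T',T}\circ\ph_{T,S}
\end{equation}
in the disc, provided the sets involved agree up to a large enough $N$. In particular, if $S_k$ and $S$ agree up to $N_k\to\infty$, then $f_{S_k}\to f_S$ locally uniformly.

\subsection{Exact interpolation}

We say that $S\in\cS$ is \textit{flexible} if the number of even integers of $[m,2m]$ which belong to $S$, and the number of those which do not, both tend to infinity with $m$. An example is the set of all $n$ not divisible by $4$.

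\begin{lemma}\label{l2}
Let $S$ be flexible and let $d\ge3$, $r\ge1$ and $N\ge1$. Then there is $\eta>0$ with the following property. Let $V$ and $P$ be real polynomials of degree at most $d$ which vanish at $0$ and $1$. Suppose that $V$ is monic, with all its zeros in $|z|\le r$, and that $\|P\|<\eta$. Then there is a flexible set $T$, agreeing with $S$ up to $N$, such that
\[
f_T\equiv f_S\circ(\id+P)\pmod V.
\]
\end{lemma}

\begin{proof}
After multiplying $V$ by a power of $z$, we may write $V=z(z-1)W$, where $W$ has degree $J=d-2$. We take $\eta$ so small that $|P|\le1$ for $|z|\le r$. We also increase $N$ so that, for sets agreeing with $S$ up to $N$, the identities \eqref{e5} hold for $|z|<r+2$. All the sets below agree with $S$ up to $N$, and no constant depends on $V$ or $P$.

For such a set $T$, let $E_T$ be the polynomial of degree less than $d$ with
\[
E_T\equiv\ph_{T,S}\circ(\id+P)\pmod V.
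\]
It is real and fixes $0$ and $1$, so $E_T(z)=z+z(z-1)e_T(z)$, with $\deg e_T<J$. By \eqref{e5},
\begin{equation}\label{e6}
f_S\circ(\id+P)\equiv f_T\circ E_T\quad\text{and}\quad E_{T'}\equiv\ph_{T',T}\circ E_T\pmod V.
\end{equation}
So our task is to drive the error $e_T$ to zero. We measure it at a scale $R$ by the vector $\xi(T,R)\in\R^J$ of coefficients of the polynomial $\zeta\mapsto R^2e_T(R\zeta)$.

\smallskip
\textit{The constants.} Fix an integer $q\ge4C_0$. The intervals
\[
K_j=[q^{2j}/C_0,\ 4C_0q^{2j}]\qquad(1\le j\le J)
\]
are pairwise disjoint and lie in $[16,\infty)$. Put $v(x)=(x^{-1},\dots,x^{-J})$. For a nonzero $\xi\in\R^J$, the function $\langle\xi,v(x)\rangle$ has at most $J-1$ positive zeros, so it has no zero in some $K_j$. By compactness of the unit sphere, there is $\kappa\in(0,1)$ such that for every $\xi\in\R^J$ we can find $j$ and a sign $\epsilon=\pm1$ with
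\begin{equation}\label{e7}
\epsilon\langle\xi,v(x)\rangle\le-\kappa|\xi|\quad\text{for all }x\in K_j.
\end{equation}
Set
\[
\delta=\frac{\kappa}{16C_0q^{2J}}\quad\text{and}\quad M=\frac{q^{2J(J+1)}}{4\delta}.
\]

\smallskip
\textit{One move.} Let $m$ be large, let $R=m^2$, and suppose that $|\xi(T,R)|\le M$. Take $1\le j\le J$ and an even $n\in[q^jm,2q^jm]$. If $n\in T$, put $T'=T\setminus\{n\}$ and $\epsilon=1$. If $n\notin T$, put $T'=T\cup\{n\}$ and $\epsilon=-1$. Let $\nu$ be the measure attached to this pair of sets. By Lemma \ref{l1},
\begin{equation}\label{e8}
t/R\in K_j\ \text{ for }t\in\operatorname{supp}\nu,\qquad\frac1{4C_0q^{2J}}\le R|\nu|\le1.
\end{equation}
We claim that
\begin{equation}\label{e9}
\xi(T',R)=\xi(T,R)+\epsilon R\int v(t/R)\,d\nu(t)+O(1/R),
\end{equation}
with an implied constant depending only on $d$ and $r$.

Indeed, let $g(z)=z(z-1)\int d\nu(t)/(t-z)$. The map $\ph_{T',T}$ is $\id+g$ if $\epsilon=1$, and it is the inverse of $\id+g$ if $\epsilon=-1$. By \eqref{e8}, $|g|\le2$ for $|z|\le4R$, so $g'=O(1/R)$ for $|z|\le3R$. In both cases, then, $\ph_{T',T}$ is holomorphic for $|z|\le2R$ and equals $\id+\epsilon g+O(1/R)$ there. Since $|\xi(T,R)|\le M$, we have $E_T(z)=z+O(1)$ for $|z|\le R$, and so
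\[
\ph_{T',T}(E_T(z))=E_T(z)+\epsilon g(z)+O(1/R)\qquad(|z|\le R).
\]
The error term vanishes at $0$ and $1$. We subtract $z$, multiply by $R^2/(z(z-1))$ and put $z=R\zeta$. By the maximum principle, the left-hand side becomes a holomorphic function $G$ with
\[
G(\zeta)=R^2e_T(R\zeta)+\epsilon R\int\frac{d\nu(t)}{t/R-\zeta}+O(1/R)\qquad(|\zeta|\le1).
\]
So $G=O(1)$, and its first $J$ Taylor coefficients are given by the right-hand side of \eqref{e9}. By \eqref{e6}, the remainder of $G$ modulo $W_R(\zeta)=R^{-J}W(R\zeta)$ is $R^2e_{T'}(R\zeta)$. Hermite's formula gives
\[
R^2e_{T'}(R\zeta)=\frac1{2\pi i}\int_{|w|=1}\frac{W_R(w)-W_R(\zeta)}{w-\zeta}\,\frac{G(w)}{W_R(w)}\,dw.
\]
With $\zeta^J$ in place of $W_R(\zeta)$, this integral is the Taylor polynomial of $G$ of degree less than $J$. As $\|W_R-\zeta^J\|=O(1/R)$, the claim follows.

Suppose now that $\xi=\xi(T,R)$ satisfies $1/(4\delta)\le|\xi|\le M$, and that $j$ and $\epsilon$ are as in \eqref{e7}. By \eqref{e8}, the vector $y=\epsilon R\int v(t/R)\,d\nu(t)$ satisfies $|y|\le1$ and $\langle\xi,y\rangle\le-4\delta|\xi|$. Hence
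\[
|\xi+y|^2\le|\xi|^2-8\delta|\xi|+1\le(|\xi|-2\delta)^2.
\]
For all large $m$, we conclude from \eqref{e9} that
\begin{equation}\label{e10}
|\xi(T',R)|\le|\xi(T,R)|-\delta.
\end{equation}

\smallskip
\textit{The expansion.} Choose $m_0\ge N$ so large that the above holds for all $m\ge m_0$. Since $S$ is flexible, we may also require that, for $m\ge m_0$, the interval $[m,2m]$ contain more than $M/\delta$ even integers in $S$ and more than $M/\delta$ outside $S$. Put $m_k=q^{Jk}m_0$ and $R_k=m_k^2$. The intervals $[q^jm_k,2q^jm_k]$, for $k\ge0$ and $1\le j\le J$, are pairwise disjoint. Finally, $e_S$ is the remainder of $P/(z(z-1))$ modulo $W$, so we can fix $\eta$, independently of $V$, such that $\|P\|<\eta$ implies $|\xi(S,R_0)|\le M$.

Start with $T_0=S$. Suppose that $|\xi(T_k,R_k)|\le M$ and that $T_k$ coincides with $S$ on $[qm_k,\infty)$. We make moves at the scale $R_k$, with $j$ and $\epsilon$ chosen each time by \eqref{e7}, as long as the error vector has length at least $1/(4\delta)$. By \eqref{e10}, at most $M/\delta$ moves are made. So an integer $n$ of the required kind is always available. We arrive at a set $T_{k+1}$ with $|\xi(T_{k+1},R_k)|<1/(4\delta)$. Passing from $R_k$ to $R_{k+1}=q^{2J}R_k$ multiplies each coordinate by at most $q^{2J(J+1)}$. Thus $|\xi(T_{k+1},R_{k+1})|\le M$, and the process continues.

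The sets $T_k$ stabilize on every bounded interval, and so define a set $T\in\cS$. In any interval $[m,2m]$, it differs from $S$ in at most $2M/\delta$ elements, so it is flexible. Since $\|e_{T_k}\|\le M/R_k^2$, we have $E_{T_k}\to\id$, and also $f_{T_k}\to f_T$. The first congruence in \eqref{e6} now gives the lemma in the limit.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Write $X=\{x_1,x_2,\ldots\}$. We shall construct flexible sets $S_k$ and finite sets $A_1\subseteq A_2\subseteq\cdots$, invariant under conjugation. With
\[
f_k=f_{S_k}\quad\text{and}\quad V_k(z)=z^{k+1}\prod_{a\in A_k\setminus\{0\}}(z-a)^2,
\]
they will satisfy:
\begin{itemize}
\item[(i)] $A_k\cup f_k(A_k)\subseteq X$;
\item[(ii)] every cycle of $f_k$ contained in $A_k\setminus\{0,1\}$ has its multiplier in $\Lambda$;
\item[(iii)] the coefficients of $1,z,\dots,z^k$ in $f_k$ are rational;
\item[(iv)] $x_k\in A_{k+1}$, the sets $S_{k+1}$ and $S_k$ agree up to $k$, and $f_{k+1}\equiv f_k\pmod{V_k}$;
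\item[(v)] if $|z|\le k$ and $f_k(z)=x_j$ with $j\le k$, then $f_{k+1}(z')=x_j$ for some $z'\in A_{k+1}$ with $|z'-z|<1/k$;
\item[(vi)] if $|z|\le k$ and $z$ has period $p\le k$ under $f_k$, then $A_{k+1}$ contains a cycle of $f_{k+1}$ of period $p$ through some point $z'$ with $|z'-z|<1/k$.
\end{itemize}
Let $S_1$ be any flexible set and let $A_1=\{0,1\}$. Suppose that $S_k$ and $A_k$ satisfy (i)--(iii).

Let $B$ be the finite set formed by $A_k$, $x_k$, the points $z$ in (v), the cycles of the points $z$ in (vi), and the conjugates of all these. Let $0<\rho<1/k$ be small. For each $b\in B\cup f_k(B)$, choose $b'\in X$ with $|b'-b|<\rho$, in such a way that $b'=b$ if $b\in X$ and that $b\mapsto b'$ commutes with conjugation. This is possible because $X$ is symmetrically dense. For small $\rho$, the map $b\mapsto b'$ is injective. Put $A_{k+1}=\{b':b\in B\}$.

We now define a polynomial $\chi$, of degree less than $\deg V_{k+1}$, by prescribing it modulo $V_{k+1}$.

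At the origin we ask that $\chi(z)\equiv z+\tau z^k\pmod{z^{k+2}}$, with $\tau$ real and $|\tau|<\rho$. Recall that $f_k(z)=a_2z^2+\cdots$, with $a_2\ne0$. So $f_k\circ\chi\equiv f_k\pmod{z^{k+1}}$. The coefficient of $z^{k+1}$ increases by $2a_2\tau$ if $k\ge2$, and it becomes $a_2(1+\tau)^2$ if $k=1$. We choose $\tau$ to make it rational.

Next we prescribe the values. If $b\in B$ and $f_k(b)\in X$, let $\chi(b')=b$. If $f_k(b)\notin X$, then $f_k(b)\ne0,1$, so $b$ is not critical. In this case, let $\chi(b')$ be the solution near $b$ of $f_k(z)=(f_k(b))'$. Thus
\begin{equation}\label{e11}
f_k(\chi(b'))=(f_k(b))'\qquad(b\in B).
\end{equation}
By injectivity, the cycles of $f_k\circ\chi$ in $A_{k+1}$ are exactly the images under $b\mapsto b'$ of the cycles of $f_k$ in $B$.

Finally, we let the derivative of $\chi$ be $1$ on $A_{k+1}\setminus\{0\}$, with the following exceptions. Let $\Gamma\subseteq B$ be a cycle of $f_k$ not contained in $A_k$, taking only one cycle from each conjugate pair, and pick $b\in\Gamma\setminus A_k$. The cycle $\Gamma$ contains no critical point, since critical points are mapped to the fixed points $0$ and $1$. So the new cycle has a nonzero multiplier when $\rho$ is small. We give $\chi$ the derivative $\sigma$ at $b'$ and $\overline\sigma$ at $\overline{b'}$, where $|\sigma-1|<\rho$. If $\Gamma\ne\overline\Gamma$, this multiplies the multiplier by $\sigma$. We choose $\sigma$ to put it in $\Lambda$, and then the conjugate cycle has its multiplier in $\Lambda$ as well. If $\Gamma=\overline\Gamma$, the multiplier is real. A real $\sigma$ multiplies it by $\sigma$ or by $\sigma^2$, so we can put it in $\Lambda\cap\R$.

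These data are symmetric under conjugation, so $P=\chi-\id$ is real. By (i), $P$ vanishes on $A_k$, and we have $f_k\circ\chi\equiv f_k\pmod{V_k}$. As $\rho\to0$, the interpolation nodes tend to the distinct points of $B$ and the data for $P$ tend to zero, so $\|P\|\to0$. Meanwhile, the degree of $V_{k+1}$ is fixed and its zeros stay in a fixed disc. So, for small $\rho$, Lemma \ref{l2} provides a flexible set $S_{k+1}$, agreeing with $S_k$ up to $k$, such that
\[
f_{k+1}\equiv f_k\circ\chi\pmod{V_{k+1}}.
\]
By \eqref{e11} and our choices, (iv)--(vi) hold, and so do (i)--(iii) with $k+1$ in place of $k$. This completes the induction.

By (iv), the sets $S_k$ stabilize to a set $S\in\cS$. The function $f=f_S$ is transcendental, has order $1/2$ and satisfies (a). We have $f_k\to f$ locally uniformly, and $f\equiv f_k\pmod{V_k}$ for every $k$, because $V_k$ divides $V_{k+1}$. Hence $f$ has rational Taylor coefficients and $f(X)\subseteq X$.

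Suppose that $f(z)=x_j$. By Hurwitz's theorem, for large $k$ there are points $z_k\to z$ with $f_k(z_k)=x_j$. By (v), there are points $z_k'\in A_{k+1}$ with $f(z_k')=x_j$ and $z_k'\to z$. The zeros of $f-x_j$ are isolated, so $z=z_k'\in X$ for large $k$. Thus $f^{-1}(X)=X$, and (b) follows since $f$ is surjective. The same argument, applied to $f^{\circ p}-\id$ with (vi) in place of (v), shows that every cycle of $f$ is contained in some $A_k$. Together with (i), (ii) and (b), this proves (c).

At each step there were at least two choices for the coefficient of $z^{k+1}$, so we obtain uncountably many functions. An affine conjugacy between two of them preserves $\{0,1\}$. It cannot be $z\mapsto1-z$, because their critical points form unbounded subsets of $[0,\infty)$. So distinct functions are not conjugate. \qed

\subsection{Proof of Theorem \ref{t2}}

For $S\in\cS$, put
\[
F_S=\frac1{10}+\frac{i}{100}f_S.
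\]
This function has order $1/2$ and exactly two singular values, both in the unit disc. Since $\sinh^4(\pi/2)<30$, it follows from \eqref{e4} that $F_S$ maps the unit disc into $|z|\le2/5$. So this disc lies in the basin of an attracting fixed point. It remains to choose $S$.

Lemma \ref{l2} only allows real perturbations. We shall therefore arrange that no preperiodic point is real and that no two are conjugate. Let $\omega(z)=1/5-\overline z$, so that $F_S(\overline z)=\omega(F_S(z))$. For a finite set $A$, put
\[
A^*=A\cup\overline A\cup\{0,1\}\quad\text{and}\quad V_A(z)=\prod_{a\in A^*}(z-a)^2,
\]
where $\overline A$ is the set of conjugates. We call a pair $(S,A)$ \textit{good} if $S$ is flexible and
\begin{itemize}
\item[(G1)] $A\subseteq X$, $F_S(A)\subseteq A$, and every cycle in $A$ has its multiplier in $\Lambda$;
\item[(G2)] $A\cap\overline A=\emptyset$ and $A^*\cap\omega(A^*)=\emptyset$.
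\end{itemize}
For instance, $(S,\emptyset)$ is good for every flexible $S$.

Let $(S,A)$ be good and let $n\ge1$. Let $\mathcal P$ be the space of polynomials $P=V_AQ$, with $Q$ real of degree less than $2n$, and write $G_P=F_S\circ(\id+P)$. Call $P$ \textit{bad} if there is a set $B$ with at most $n$ elements such that $G_P(B)\subseteq B$ and $B\cap\overline B\ne\emptyset$. We claim that the bad polynomials form a set of measure zero in $\mathcal P\cong\R^{2n}$.

Given such $P$ and $B$, let $Y=(B\cup\overline B)\setminus A^*$. This set is invariant under conjugation and has $s\le2n$ elements, so it is described by $s$ real coordinates. After labelling its points, there are finitely many possibilities for the action of conjugation on $Y$, for the subset $B$ of $Y\cup A^*$ and for the map $G_P:B\to B$. Fix one of them. There is a point $u$ with $u,\overline u\in B$, and its images $w=G_P(u)$ and $\tilde w=G_P(\overline u)$ belong to $B$ and satisfy $\tilde w=\omega(w)$. By (G2), at least one of $w,\tilde w$ lies in $Y$. So $\re w+\re\tilde w=1/5$ is a nontrivial affine equation on the coordinates of $Y$, and only $s-1$ parameters remain.

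For each $y\in Y$, one of $y,\overline y$ lies in $B$. Hence $G_P(y)$ is a known affine function of the parameters. The point $y+P(y)$ is then either one of the countably many critical points of $F_S$, or the image of $G_P(y)$ under one of countably many local branches of $F_S^{-1}$. Once these choices are fixed too, the values of $Q$ on $Y$ are smooth functions of the $s-1$ parameters. They determine the remainder of $Q$ modulo $\prod_{y\in Y}(z-y)$, and the quotient has $2n-s$ real coefficients. So the bad polynomials are covered by countably many smooth images of open subsets of $\R^{2n-1}$. This proves the claim.

Now, given a good pair $(S,A)$ and $k\ge1$, we construct a new good pair. Consider the finitely many triples $(z,j,l)$ with
\[
|z|\le k,\qquad0\le j<l\le k,\qquad F_S^{\circ j}(z)=F_S^{\circ l}(z).
\]
Let $n$ exceed $|A|$ by more than $k$ times the number of triples. If $P\in\mathcal P$ is small, then for each triple Hurwitz's theorem gives a solution of $G_P^{\circ j}=G_P^{\circ l}$ within $1/(2k)$ of $z$. Let $B$ be the union of $A$ and the $G_P$-orbits of these solutions. Then $G_P(B)\subseteq B$ and $|B|\le n$, and $B$ lies in a disc $|z|<r-1$ with $r$ independent of $P$. Let $\eta$ be given by Lemma \ref{l2} for $S$, this $r$, $d=6n+4$ and $N=k$.

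Fix a small $P$ which is not bad, such that $\|P\|<\eta/2$ and $\id+P$ is injective for $|z|<r$. Then $B\cap\overline B=\emptyset$. In particular, the points of $B$ are not real, and neither are their images under the real injective map $\id+P$. As the critical points of $F_S$ are real, $G_P$ has no critical point in $B$.

Put $b'=b$ for $b\in A$, and choose $b'\in X$ very close to $b$ for $b\in B\setminus A$. We can ensure that $A'=\{b':b\in B\}$ satisfies (G2), since this only excludes finitely many proper real affine subspaces for the positions of the new points. The set $A'$ contains no real point and no conjugate pair. So a real multiple $\tilde P$ of $V_A$, of degree less than $\deg V_{A'}$, can be given arbitrary values and first derivatives on $A'\setminus A$. Using the local inverses of $F_S$, we choose the values so that
\[
G_{P+\tilde P}(b')=(G_P(b))'\qquad(b\in B).
\]
Then we choose small derivatives so that every cycle in $A'\setminus A$ has its multiplier in $\Lambda$. If the points $b'$ are close enough to the points $b$, this can be done with $\|\tilde P\|<\eta/2$.

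Lemma \ref{l2}, applied to $V_{A'}$ and $P+\tilde P$, gives a flexible set $S'$, agreeing with $S$ up to $k$, such that $F_{S'}\equiv G_{P+\tilde P}\pmod{V_{A'}}$. The pair $(S',A')$ is good, $A\subseteq A'$ and $F_{S'}\equiv F_S\pmod{V_A}$. Moreover, for each triple $(z,j,l)$, the set $A'$ contains a solution of $F_{S'}^{\circ j}=F_{S'}^{\circ l}$ within $1/k$ of $z$.

Repeating this step for $k=1,2,\ldots$, we obtain good pairs $(S_k,A_k)$, and the sets $S_k$ stabilize to some $T\in\cS$. The function $F=F_T$ is the locally uniform limit of the $F_{S_k}$, and $F\equiv F_{S_k}\pmod{V_{A_k}}$ for every $k$. Let $z$ be preperiodic, say $F^{\circ j}(z)=F^{\circ l}(z)$ with $j<l$. By Hurwitz's theorem and the construction, $z$ is a limit of solutions of this same equation which belong to $\bigcup_kA_k$. The solutions are isolated, so $z\in A_k$ for some $k$. By (G1), $z$ lies in $X$ and, if it is periodic, its multiplier lies in $\Lambda$. \qed

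\end{document}
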